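# Tube estimates under a Hörmander condition of any order: optimal bounds and the exact rate

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the probability that a degenerate diffusion with drift and time-dependent coefficients stays within control distance $\varepsilon$ of a skeleton path. Bally and Caramellino, and later Bally, Caramellino and Pigato, bounded this probability when the diffusion fields and their first brackets span the space. We prove two-sided bounds for brackets of any order, with constants that do not depend on the size or the degeneracy of the coefficients. In the original setting we obtain the optimal coefficient of the leading term. We then compute $\lim\varepsilon^2\log P$ exactly, with no constant rank assumption. Beyond step three a condition on the drift is needed, and we show that for equiregular systems our condition is necessary.

## 1. Introduction

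Let $W$ be a Brownian motion in $\mathbb R^m$ and let $\phi\in L^2([0,T];\mathbb R^m)$. Consider in $\mathbb R^n$
$$dX_t=\sum_{i=1}^m\sigma_i(t,X_t)\circ dW^i_t+b(t,X_t)\,dt,\qquad \dot x_t=\sum_{i=1}^m\sigma_i(t,x_t)\phi^i_t+b(t,x_t),\qquad X_0=x_0 .$$
We assume that the skeleton $x_t$ exists on $[0,T]$ and write $p_t=(t,x_t)$. The process $X$ is defined up to explosion. The control distance $d_t(x,y)$ is the infimum of the lengths $\int|u|$ of the controls $u$ for which $\dot z=\sum_i u_i\sigma_i(t,z)$, with $t$ frozen, leads from $x$ to $y$.

### 1.1 Known results

Let $A_R(t,x)$ be the matrix with columns $\sqrt R\,\sigma_i$ and $R[\sigma_i,\sigma_j]$, $i\ne j$. Put $|y|_A^2=\langle (AA^*)^{-1}y,y\rangle$. Bally and Caramellino [BC] make the following assumption.

**(H)** For $|\alpha|\le3$, the derivatives $\partial_x^\alpha$ and $\partial_t\partial_x^\alpha$ of the coefficients are bounded by $M_t\ge1$ on $\{|s-t|\le1,\ |y-x_t|\le1\}$. The smallest eigenvalue of $A_1A_1^*(p_t)$ is at least $\lambda_t\in(0,1]$. For some $\mu\ge1$ and $h\in(0,1]$, one has $M_t\le\mu M_s$ and $\lambda_t\le\mu\lambda_s$ whenever $|t-s|\le h$.

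Their main theorem states that, for small $\eta>0$ and all $R\in(0,1)$,
$$P\Big(\sup_{t\le T}|X_t-x_t|_{A_R(p_t)}\le1\Big)\ge\exp\Big(-C_\eta\mu^9\Big(\frac Th+\int_0^T\frac{M_t^{6(1+\eta)}}{\lambda_t^{1+2\eta}}\Big(\frac1R+|\phi_t|^2\Big)dt\Big)\Big).\tag{1.1}$$

The best later result that I know is due to Bally, Caramellino and Pigato [BCP]. It also uses only first brackets, and it allows a variable radius. With $H_t=K(\mu M_t/\lambda_t)^q$ and unspecified $K,q$, they place the probability between
$$\exp\Big(-\int_0^T H_t(R_t^{-1}+|\phi_t|^2)\,dt\Big)\quad\text{and}\quad\exp\Big(-\int_0^T e^{-H_t}(R_t^{-1}+|\phi_t|^2)\,dt\Big).$$
They prove the same for control-distance tubes. They require $|\phi|^2$ to vary slowly, and $R_t$ to be exponentially small in $M_t/\lambda_t$ and so small that $R_t^{-1}$ dominates $|\phi_t|^2$.

Pigato [Pi] treats a weak Hörmander condition in the plane, which we do not consider. The heat kernel bounds of Kusuoka and Stroock [KS] hold at any order, but they require autonomous coefficients and a drift spanned by the $\sigma_i$.

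Exact rates are classical in the elliptic case [FK]. For degenerate diffusions they are known around a constant path on Carnot groups [CG1] and on $SU(2)$ [CGT]. The authors of [CGT] conjecture an extension to more general sub-Riemannian diffusions. Moving paths in the Heisenberg group are treated in [CG2], for tubes defined by a different, path-dependent semi-metric.

### 1.2 New results

Fix an integer $r\ge2$. We assume that the derivatives $\partial_t^k\partial_x^\alpha$ of $\sigma_i$ and $b$ exist and are continuous for $2k+|\alpha|\le2r-1$. Put $V_0=\partial_t+b\cdot\nabla$ and $V_i=\sigma_i\cdot\nabla$.

For a word $w=w_1\cdots w_k$ in the letters $0,\dots,m$, let
$$V_w=V_{w_1}\cdots V_{w_k},\qquad V_{[w]}=[V_{w_1},[V_{w_2},\dots,V_{w_k}]\cdots].$$
The weight $|w|$ is the number of letters, with the letter $0$ counted twice. A word is *horizontal* if it contains no $0$. Let $\mathcal H_k$ be the set of nonempty horizontal words of weight at most $k$, and set
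$$D^k(q)=\operatorname{span}\{V_{[w]}(q):w\in\mathcal H_k\}\subset\mathbb R^n .$$

Fix $\kappa\ge1$. A number $a>0$ is an *admissible scale* at $p=(t,x)$ if there are $M\ge1\ge\lambda>0$ with $a\le\sqrt\lambda\,M^{-r-1}$ such that the following conditions hold at every point $q$ of $Q=[t,t+a^2]\times\bar B(x,Ma)$.

* **(A1)** The derivatives listed above, including those of order zero, are bounded by $M$.
* **(A2)** $\sum_{w\in\mathcal H_r}\langle V_{[w]}(q),\xi\rangle^2\ge\lambda|\xi|^2$ for all $\xi\in\mathbb R^n$.
* **(A3)** For every nonempty word $w$ with $|w|\le r$, other than the one-letter word $0$, one has $V_{[w]}(q)=\sum_{v\in\mathcal H_{|w|}}c_vV_{[v]}(q)$ with $|c_v|\le\kappa$.

Condition (A3) is empty for $r=2$. For $r=3$ it follows from (A1) and (A2), with a suitable $\kappa$.

For smooth coefficients and any $r$, let $\mathcal D^k$ be the module generated by the $V_{[w]}$, $w\in\mathcal H_k$. If $[V_0,V_i]\in\mathcal D^3$ for all $i$, the Jacobi and Leibniz rules give $[V_0,\mathcal D^k]\subset\mathcal D^{k+2}$, so (A3) holds locally. This covers autonomous $\sigma_i$ with any drift $b\in\mathcal D^2$.

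**Theorem 1.** *There is $C_0=C_0(m,r,\kappa)$ with the following property. Let $\rho:[0,T]\to(0,1]$ be such that $\rho^2$ is $1$-Lipschitz and $C_0\rho(t)$ is an admissible scale at $p_t$ for every $t$. Then*
$$\exp\Big(-C_0\int_0^T(\rho^{-2}+|\phi|^2)\,dt\Big)\le P\big(d_t(x_t,X_t)\le\rho(t)\ \ \forall t\le T\big)\le\exp\Big(1-\frac1{C_0}\int_0^T\rho^{-2}dt\Big).$$

**Corollary 2.** *Under (H), there is $C=C(m)$ such that for all $R\in(0,1]$,*
$$P\Big(\sup_{t\le T}|X_t-x_t|_{A_R(p_t)}\le1\Big)\ge\exp\Big(-C\int_0^T\Big(\frac{\mu^{5/2}M_t^2}{\sqrt{\lambda_t}\,R}+|\phi_t|^2+\frac{\mu^7M_t^6}{\lambda_t}+\frac1h\Big)dt\Big).$$

This implies (1.1). The energy now has a universal coefficient. The factor $M_t^2/\sqrt{\lambda_t}$ in front of $1/R$ is optimal (Section 6).

To state the exact rate, suppose that the coefficients are smooth and that $D^r(p)=\mathbb R^n$ at $p=(t,x)$. We recall some standard facts [Be, J]. There are *privileged coordinates* $y$ centred at $x$, with weights $1\le\omega_j\le r$. This means that
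$$D^k(p)=\operatorname{span}\{\partial_{y_j}:\omega_j\le k\},\qquad V_wy_j(p)=0\ \text{ for horizontal $w$ with }|w|<\omega_j.\tag{1.2}$$
The exponential coordinates of any frame of brackets adapted to the flag $(D^k(p))_k$ are privileged. For $r=2$, so are affine coordinates adapted to $D^1(p)$.

Let $\Delta_\varepsilon y=(\varepsilon^{\omega_j}y_j)_j$. The fields $\varepsilon\Delta_\varepsilon^*\sigma_i(t,\cdot)$ converge in $C^\infty_{loc}$ to polynomial fields $\hat\sigma_i$, called the *nilpotent approximation*. Their brackets of length at most $r$ span $\mathbb R^n$. Let $\hat d$ be their control distance.

We treat two kinds of tube. Each has a gauge $\Gamma_\varepsilon$, and a limit gauge $N$ at $p_t$.

* *Control tubes, any $r$.* Here $\Gamma_\varepsilon(t,x)=d_t(x_t,x)/\varepsilon$ and $N(y)=\hat d(0,y)$.
* *The tubes of [BC], $r=2$.* Here $\Gamma_\varepsilon(t,x)=|x-x_t|_{A_{\varepsilon^2}(p_t)}$ and $N(y)=|y|_{\hat A}$, in adapted orthonormal affine coordinates. The columns of $\hat A$ are the $\sigma_i(p_t)$ and the projections of the $[\sigma_i,\sigma_j](p_t)$ onto $D^1(p_t)^\perp$.

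Put $\Omega=\{N<1\}$ and $P_\varepsilon=P(\sup_{t\le T}\Gamma_\varepsilon(t,X_t)\le1)$.

**Theorem 3.** *Suppose that the coefficients are smooth, that $D^r(p_t)=\mathbb R^n$ for all $t\le T$, and that (A3) holds in a neighbourhood of the curve $(p_t)$.*

*For almost every $t$ there is a unique smooth vector field $Z$ on $\mathbb R^n$ such that, in the chosen coordinates at $p_t$,*
$$Z(0)=0,\qquad[Z,\hat\sigma_i]=\lim_{\varepsilon\to0}\varepsilon^3\Delta_\varepsilon^*[V_0,V_i](t,\cdot)\quad(1\le i\le m).\tag{1.3}$$
*Let $Y$ be the diffusion with generator $\frac12\sum\hat\sigma_i^2+Z$. Its principal Dirichlet eigenvalue*
$$\Lambda(t)=-\lim_{L\to\infty}L^{-1}\log P_0(Y_s\in\Omega\ \ \forall s\le L)$$
*exists and is a positive, bounded, measurable function of $t$. Moreover*
$$\lim_{\varepsilon\to0}\varepsilon^2\log P_\varepsilon=-\int_0^T\Lambda(t)\,dt .$$
*If $Z=0$, then*
$$\Lambda(t)=\inf\Big\{\tfrac12\sum_i\int(\hat\sigma_if)^2dy:\ f\in C_c^\infty(\Omega),\ \int f^2dy=1\Big\}.\tag{1.4}$$

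By (1.3), $Z=0$ when $r=2$, and also when the $\sigma_i$ are autonomous and $b\in\mathcal D^1$. The case $b=0$, $\phi=0$ gives the small-ball constant of every smooth Hörmander system at every point. This is the small deviation part, in logarithmic form, of the extension conjectured in [CGT].

**Theorem 4.** *Suppose that the coefficients are smooth and that $D^r(p_t)=\mathbb R^n$ for all $t\le T$. Suppose that, for some $i$, one has $[V_0,V_i](p_t)\notin D^3(p_t)$ on a set of times of positive measure. Then, for control tubes, $\varepsilon^2\log P_\varepsilon\to-\infty$.*

Consider an open set on which $D^r=\mathbb R^n$ and each $\dim D^k$ is constant. There, the pointwise condition $[V_0,V_i]\in D^3$ is locally equivalent to $[V_0,V_i]\in\mathcal D^3$, and the set where it fails is open. Theorems 3 and 4 therefore give a characterisation. *Every skeleton in such a set satisfies a bound $P_\varepsilon\ge e^{-C/\varepsilon^2}$ for small $\varepsilon$ if and only if $[V_0,V_i]\in D^3$ throughout the set, for all $i$.*

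**Sources of the method.** Chaining along the skeleton comes from [BFM, BC]. We replace the density estimates used there by a Taylor expansion in a free nilpotent group, as in [RS, BA], and a Cameron–Martin shift, as in proofs of the support theorem [FV]. Lemmas 5(b) and 6 are quantitative versions of comparisons in [NSW]. Lemma 10 is in the spirit of the almost-everywhere homogeneity of tangent spaces [LD].

## 2. Local estimates

In Sections 2 and 3, $c$ and $C$ denote positive constants depending only on $m,r,\kappa$. Note that $n\le\#\mathcal H_r$ by (A2).

Fix an admissible scale $a$ at $p=(t,x)$, with its $M$, $\lambda$ and $Q$. Let $Q'=[t,t+a^2/2]\times\bar B(x,Ma/2)$ and $\pi(s,y)=y$. We have
$$|V_w\pi|\le CM^{|w|}\ \text{ on }Q\quad(1\le|w|\le2r),\qquad(M\varepsilon)^{r+1}\le\frac\varepsilon a\sqrt\lambda\,\varepsilon^r.\tag{2.1}$$

Consider the free associative algebra on $e_0,\dots,e_m$, modulo words of weight greater than $r$. Write its elements as $g=\sum g^we_w$, and define $e_{[w]}$ in the same way as $V_{[w]}$. It contains the nilpotent groups
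$$G=\exp\operatorname{span}\{e_{[w]}\},\qquad G_H=\exp\operatorname{span}\{e_{[w]}:w\in\mathcal H_r\}.$$
For $g\in G$ put
$$\|g\|=\max_{w\ne\emptyset}|g^w|^{1/|w|},\qquad E_q(g)=\sum_{|w|\le r}g^wV_w\pi(q).$$
Then $\|g^{-1}\|\le C\|g\|$ and $\|gg'\|\le C(\|g\|+\|g'\|)$. The coefficient $g^0$ of $e_0$ is additive under products.

An *$\varepsilon$-control* is a family $(u_w)_{1\le|w|\le r}$ of functions on an interval, with $u_0\ge0$ and $\int|u_w|\le\varepsilon^{|w|}$. Its trajectories solve $\dot q=\sum u_wV_{[w]}(q)$. Its *signature* is the endpoint of the solution of $\dot g=g\sum u_we_{[w]}$ started at $1$, and it satisfies $\|g\|\le C\varepsilon$. Signatures multiply under concatenation. A control is *horizontal* if only $u_1,\dots,u_m$ can be nonzero.

If $\varepsilon\le ca$, a trajectory started in $Q'$ moves by at most $CM\varepsilon$ in space and stays in $Q$. We use two further facts.

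* **(F1)** Every $g\in G$ with $g^0\ge0$ is the signature of a $C\|g\|$-control, namely the constant control given by $\log g$.
* **(F2)** Every $g\in G_H$ is the signature of a horizontal control of length at most $C\|g\|$. This is Chow's theorem for the free nilpotent group, together with the equivalence of homogeneous norms [FV, Chapter 7].

**Lemma 5.** *Let $\varepsilon\le ca$.*

*(a) If an $\varepsilon$-control with signature $g$ leads from $q$ to $q'$ inside $Q$, then for $0\le|w|\le r$,*
$$\Big|V_w\pi(q')-\sum_{|v|\le r-|w|}g^vV_vV_w\pi(q)\Big|\le CM^{r+1}\varepsilon^{r+1-|w|}.$$

*(b) If $(s,y)\in Q'$ and $|y'-y|\le\sqrt\lambda\,\varepsilon^r$, then $d_s(y,y')\le C\varepsilon$.*

*Proof.* (a) Let $R^w$ be the expression inside the absolute value, evaluated along the trajectory. For $r<|w|\le2r$ the sum is empty, and the bound holds by (2.1) because $M\varepsilon\le1$.

Write $\sum u_we_{[w]}=\sum\tilde u_ve_v$, so that $\int|\tilde u_v|\le C\varepsilon^{|v|}$. For $|w|\le r$, the function $R^w$ starts at $0$ and satisfies $\dot R^w=\sum_v\tilde u_vR^{vw}$. Downward induction on $|w|$ gives the claim.

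(b) Let $q=(s,y)$. By (A2), $y'-y=\sum_{w\in\mathcal H_r}\alpha_wV_{[w]}(q)$ with $|\alpha|\le\varepsilon^r$. The element $g=\exp\sum\alpha_we_{[w]}$ satisfies $\|g\|\le C\varepsilon$ and $|E_q(g)-y'|\le CM^r\varepsilon^{2r}$. By (F2), (a) and (2.1), a horizontal control of length at most $C\varepsilon$ leads from $y$ to a point $y_1$ with
$$|y_1-y'|\le C(M\varepsilon)^{r+1}\le\sqrt\lambda\,(\varepsilon/2)^r.$$
Repeat from $y_1$ with $\varepsilon/2$, and so on. The concatenated curve has length at most $2C\varepsilon$, stays in $Q$, and ends at $y'$. ∎

For the rest of this section let $0<\theta\le c$ and $\varepsilon\le\theta^2a$. For $z\in\mathbb R^n$ and $g,g'\in G$ of norm at most $C\varepsilon$, write
$$z\sim g\ \text{ if }\ |z-E_p(g)|\le C\theta\sqrt\lambda\,\varepsilon^r,\qquad g\approx g'\ \text{ if }\ |g^w-g'^w|\le C\theta\varepsilon^{|w|}\text{ for all }w .$$
The implied constants never depend on $\theta$. The relation $\approx$ is compatible with products. By Lemma 5(a) and (2.1), if a $C\varepsilon$-control with signature $g$ leads from $p$ to $q$, then $\pi(q)\sim g$.

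**Lemma 6.** *If $z\sim g$, $z'\sim g'$ and $g^0=g'^0=s\ge0$, then $d_{t+s}(z,z')\le C\varepsilon$. If also $g\approx g'$, then $d_{t+s}(z,z')\le C\theta^{1/r}\varepsilon$.*

*Proof.* Let $k=g^{-1}g'$ and $\eta=\|k\|\le C\varepsilon$. If $g\approx g'$, the identity $k-1=g^{-1}(g'-g)$ gives $\eta\le C\theta^{1/r}\varepsilon$. So it suffices to show that $d_{t+s}(z,z')\le C(\eta+\theta^{1/r}\varepsilon)$.

By (F1), a $C\varepsilon$-control with signature $g$ leads from $p$ to a point $(t+s,y)$. From there, a $C\eta$-control with signature $k$ leads to a point $(t+s,y')$. Then $y\sim g$ and $y'\sim g'$. By Lemma 5(b), both $d_{t+s}(y,z)$ and $d_{t+s}(y',z')$ are at most $C\theta^{1/r}\varepsilon$.

The second control has $u_0=0$. By (A3), its trajectory is also the trajectory of a $C\eta$-control supported on $\mathcal H_r$. (In (A3), take the coefficients of least Euclidean norm, which are Borel in $q$.) The signature of this new control lies in $G_H$. By (F2) it is also the signature of a horizontal control of length at most $C\eta$.

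By Lemma 5(a), used twice, this horizontal control leads from $y$ to a point within $C(M\eta)^{r+1}\le C\sqrt\lambda\,\eta^r$ of $y'$. Lemma 5(b) now gives $d_{t+s}(y,y')\le C\eta$. ∎

Next let $\delta\le\theta^4\varepsilon^2$. Suppose that a horizontal control of length at most $\varepsilon$, with signature $g$, leads from $p$ to $q=(t,y)$. Let $u$ be a horizontal control on $[0,\delta]$ with constant speed and length at most $\varepsilon$. Let $H_s$ be its signature up to time $s$. Define $X^u$ and the $G$-valued process $S$ by
$$dX^u_s=\sum_i\sigma_i(t+s,X^u_s)(\circ\,dW^i_s+u_i\,ds)+b(t+s,X^u_s)\,ds,\qquad X_0^u=y,$$
$$dS_s=S_s\Big(\sum_ie_i(\circ\,dW^i_s+u_i\,ds)+e_0\,ds\Big),\qquad S_0=1.$$
Note that $S_s^0=s$. By the Cameron–Martin theorem and the Cauchy–Schwarz inequality, every measurable set $B$ of paths on $[0,\delta]$ satisfies
$$P_{t,y}(X_{t+\cdot}\in B)\ge P(X^u\in B)^2\,e^{-\varepsilon^2/\delta}.\tag{2.2}$$

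**Lemma 7.** *With probability at least $1/2$, one has $X^u_s\sim gS_s$ and $S_s\approx H_s$ for all $s\le\delta$. If $u=0$, this probability is also at least $1-C\delta/(\theta\varepsilon)^2$.*

*Proof.* Let $\ell=\sqrt\delta+\int|u|\le2\varepsilon$. Let $\tau$ be the exit time of $X^u$ from $B(x,Ma)$, and let $\|\cdot\|_*$ denote the $L^2$ norm of the supremum over $[0,\delta\wedge\tau]$. In Itô form,
$$d(S-H)=(S-H)\sum_ie_iu_i\,ds+S\Big(\sum_ie_i\,dW^i+\big(e_0+\tfrac12\sum_ie_i^2\big)ds\Big).$$
Doob's inequality and induction on $|w|$ give
$$\|S^w\|_*\le C\ell^{|w|},\qquad\|S^w-H^w\|_*\le C\sqrt\delta\,\ell^{|w|-1}.$$

Put $R^w_s=V_w\pi(t+s,X^u_s)-\sum_{|v|\le r-|w|}S^v_sV_vV_w\pi(q)$. For $|w|\le r$, Itô's formula gives $R^w_0=0$ and
$$dR^w=\sum_iR^{iw}(dW^i+u_i\,ds)+\Big(R^{0w}+\tfrac12\sum_iR^{iiw}\Big)ds.$$
The bound
$$\|R^w\|_*\le CM^{r+1}\ell^{r+1-|w|}\tag{2.3}$$
holds for $|w|\in\{r+1,r+2\}$ by (2.1). It follows for $|w|\le r$ by downward induction.

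Consider the event that, on $[0,\delta\wedge\tau]$, one has $|R^\emptyset|\le\theta\sqrt\lambda\,\varepsilon^r$ and $|S^w-H^w|\le\theta\varepsilon^{|w|}$ for all $w$. By Chebyshev's inequality and (2.1), its complement has probability at most
$$C\theta^{-2}\big(\delta/\varepsilon^2+\ell^2/a^2\big).$$
This is at most $C\theta^2\le1/2$. When $u=0$ it is also at most $C\delta/(\theta\varepsilon)^2$.

On this event $\|S_s\|\le C\varepsilon$, and Lemma 5(a) gives $|E_q(S_s)-E_p(gS_s)|\le C(M\varepsilon)^{r+1}$. Thus $X^u_s\sim gS_s$ up to time $\delta\wedge\tau$. In particular $|X^u_s-x|\le CM\varepsilon<Ma$, so $\tau>\delta$. ∎

## 3. Proofs of Theorem 1 and Corollary 2

For an interval $I\subset[0,T]$ put
$$J(I)=\int_I(\rho^{-2}+|\phi|/\rho),\qquad\mathcal E(I)=\int_I(\rho^{-2}+|\phi|^2).$$
Since $|(\log\rho^2)'|\le\rho^{-2}$,
$$\int_I\rho^{-2}\le\tfrac12\quad\Longrightarrow\quad\tfrac12\le\rho(s)^2/\rho(t)^2\le2\ \text{ for all }s,t\in I.\tag{3.1}$$

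**Proposition 8.** *There are $\beta,\gamma\in(0,1/4]$ and $C$, depending only on $m,r,\kappa$, such that the following holds under the hypotheses of Theorem 1. If $I=[t,t']$, $J(I)\ge\gamma$ and $d_t(x_t,y)<\beta\rho(t)$, then*
$$P_{t,y}\big(d_s(x_s,X_s)\le\rho(s)\ \forall s\in I,\ \ d_{t'}(x_{t'},X_{t'})<\beta\rho(t')\big)\ge e^{-C\mathcal E(I)}.$$

*Proof.* We choose $\beta$ and $\theta$ below. We then set $\gamma=\beta^2\theta^4/4$ and take $C_0\ge8\theta^{-2}$. By subdividing $I$ and using the Markov property, we may assume that $\gamma\le J(I)\le2\gamma$.

Apply Section 2 with $p=p_t$, $a=C_0\rho(t)$, $\varepsilon=\beta\rho(t)$ and $\delta=t'-t$. By (3.1),
$$\delta\le4\gamma\rho(t)^2=\theta^4\varepsilon^2,\qquad\int_I|\phi|\le4\gamma\rho(t)\le\theta\varepsilon.$$
So the skeleton on $I$ is a trajectory of a $\theta\varepsilon$-control. Its signatures $\bar S_s$ satisfy $x_{t+s}\sim\bar S_s\approx1$ and $\bar S_s^0=s$.

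Take a horizontal control of length at most $\varepsilon$ from $x_t$ to $y$, with signature $g$. Let $u$ be its reversal, run at constant speed on $[0,\delta]$. Then $gH_\delta=1$. On the event of Lemma 7 we have $X^u_s\sim gS_s$ and $gS_\delta\approx1\approx\bar S_\delta$. Lemma 6 gives
$$d_{t+s}(x_{t+s},X^u_s)\le C_1\varepsilon\quad(s\le\delta),\qquad d_{t'}(x_{t'},X^u_\delta)\le C_1\theta^{1/r}\varepsilon,$$
where $C_1\ge2$ does not depend on $\beta$ or $\theta$.

Choose $\beta=1/(2C_1)$, and $\theta$ so small that $C_1\theta^{1/r}<1/2$. By (3.1) and (2.2), the probability in the statement is at least
$$\tfrac14e^{-\varepsilon^2/\delta}\ge e^{-C\rho(t)^2/\delta}.$$
Finally, Cauchy–Schwarz gives
$$\gamma^2\le J(I)^2\le2\,\mathcal E(I)\int_I\rho^{-2}\le4\,\mathcal E(I)\,\delta/\rho(t)^2.$$
Hence $\rho(t)^2/\delta\le4\gamma^{-2}\mathcal E(I)$. ∎

**Lower bound in Theorem 1.** If $J([0,T])\ge\gamma$, apply Proposition 8. Otherwise run the same argument on $[0,T]$ with $y=x_0$ and $u=0$. No shift is needed, and Lemma 7 gives the lower bound $\max(1/2,1-z)$ with $z=C\int_0^T\rho^{-2}$. This is at least $e^{-2z}$.

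**Upper bound in Theorem 1.** Let $[t,t+\delta]$ be an interval on which $\int\rho^{-2}=\gamma$, and suppose that $d_t(x_t,y)\le\rho(t)$. Apply Section 2 with $\varepsilon=8\rho(t)$. By (3.1), $\gamma\rho(t)^2/2\le\delta\le\theta^4\varepsilon^2$.

Let $g$ be the signature of a horizontal control of length at most $\varepsilon$ from $x_t$ to $y$. Let $(t+\delta,z_0)$ be the image of $(t,y)$ under the flow of $V_0$.

By Lemma 5(b), $d_{t+\delta}(z_0,\cdot)$ is finite and continuous on $\bar B(x_t,Ma/2)$. By (A1), it is at least $ca>7\rho(t)$ on the boundary of this ball. So there is a point $z_1$ with $d_{t+\delta}(z_0,z_1)=7\rho(t)$. One of $z_0,z_1$, call it $z$, is at distance at least $\frac72\rho(t)$ from $x_{t+\delta}$.

Let $u$ be a horizontal control of length at most $\varepsilon$ from $(t+\delta,z_0)$ to $(t+\delta,z)$, parametrised by $[0,\delta]$. On the event of Lemma 7,
$$z\sim ge^{\delta e_0}H_\delta\approx gS_\delta,\qquad X^u_\delta\sim gS_\delta.$$
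Lemma 6 gives $d_{t+\delta}(z,X^u_\delta)\le C\theta^{1/r}\varepsilon\le\rho(t)$, provided $\theta$ was chosen small enough. Thus $X^u_\delta$ lies outside the tube.

By (2.2), $X$ leaves the tube during $[t,t+\delta]$ with probability at least some $c\in(0,1)$, uniformly in $y$. The Markov property now bounds the tube probability by
$$(1-c)^{\lfloor\gamma^{-1}\int_0^T\rho^{-2}\rfloor}\le\exp\Big(1-c\int_0^T\rho^{-2}\Big).\qquad∎$$

**Proof of Corollary 2.** Take $r=2$, $\kappa=1$, $M=M_t$ and $a=c\sqrt{\lambda_t}M_t^{-3}$. On $Q$, the columns of $A_1$ differ from their values at $p_t$ by at most $CM^3a$. For small $c$, (A2) therefore holds with $\lambda=\lambda_t/4$, and $a$ is admissible at $p_t$.

Let
$$f(t)=c'\min\big(R\sqrt{\lambda_t}\,M_t^{-2},\ \lambda_tM_t^{-6}\big),$$
with $c'$ small. Suppose that $d_t(x_t,y)^2\le f(t)$. By Lemma 5(a),
$$y-x_t=\sum_i\alpha_i\sigma_i(p_t)+O(M_t^2f(t)),\qquad|\alpha|^2\le Cf(t).$$
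Since $|A_Rv|_{A_R}\le|v|$ and $A_RA_R^*\ge R^2\lambda_t$, we obtain
$$|y-x_t|_{A_R(p_t)}\le C\sqrt{f(t)/R}+\frac{CM_t^2f(t)}{R\sqrt{\lambda_t}}\le\frac12.\tag{3.2}$$

Now put $\rho(t)^2=\inf_{s\in[0,T]}(f(s)+|t-s|)$. This function is $1$-Lipschitz, and
$$\min\Big(h,\inf_{|s-t|\le h}f(s)\Big)\le\rho(t)^2\le f(t).$$
So Theorem 1 applies to $\rho$, and by (3.2) its tube lies inside the required one. By (H),
$$\rho(t)^{-2}\le\frac1h+\frac{C\mu^{5/2}M_t^2}{R\sqrt{\lambda_t}}+\frac{C\mu^7M_t^6}{\lambda_t}.\qquad∎$$

## 4. The tangent model

From now on the coefficients are smooth, and constants may depend on them and on the skeleton.

Call $t_0\in(0,T)$ *good* if both of the following hold.

* The skeleton is differentiable at $t_0$ and satisfies its equation there.
* The time $t_0$ is a density point of $\Sigma(t_0)=\{t:\dim D^k(p_t)=\dim D^k(p_{t_0})\text{ for all }k\}$.

There are finitely many sets $\Sigma(t_0)$, and they are Borel. So almost every time is good.

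In this section we assume the hypotheses of Theorem 3. We fix a good time $t_0$ and privileged coordinates at $p=p_{t_0}$.

### 4.1 Rescaling

Let $\Psi_\varepsilon(s,y)$ be the point reached by following $V_0$ for time $\varepsilon^2s$, starting at time $t_0$ from the point with coordinates $\Delta_\varepsilon y$. Then $\Psi_\varepsilon^*(\varepsilon^2V_0)=\partial_s$. For $i\ge1$, put $V_i^\varepsilon=\Psi_\varepsilon^*(\varepsilon V_i)$. Give the variable $s$ weight $2$.

**Lemma 9.** *The fields $V_i^\varepsilon$ converge in $C^\infty_{loc}(\mathbb R^{1+n})$ to polynomial fields $U_i$, homogeneous of degree $-1$, with $U_i(0,\cdot)=\hat\sigma_i$. The brackets $U_{[w]}$, $w\in\mathcal H_r$, span $\mathbb R^n$ at every point.*

*Proof.* Let $v(s,y)$ be the $j$-th component of $V_i^1$. Then $\partial_s^kv(0,\cdot)$ is the $j$-th component of $(\operatorname{ad}V_0)^kV_i$ at time $t_0$.

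The fields $\varepsilon^{2k+1}\Delta_\varepsilon^*(\operatorname{ad}V_0)^kV_i(t_0,\cdot)$ stay locally bounded as $\varepsilon\to0$. For $2k+1\le r$ this follows from (A3), because $\varepsilon^{|w|}\Delta_\varepsilon^*V_{[w]}(t_0,\cdot)$ converges for horizontal $w$. For $2k+1>r$ it holds because all weights are at most $r$.

Hence the Taylor series of $v$ contains no monomial of weight less than $\omega_j-1$. The $j$-th component of $V_i^\varepsilon$ is $\varepsilon^{1-\omega_j}v(\varepsilon^2s,\Delta_\varepsilon y)$, and it converges to the part of that series of weight $\omega_j-1$.

The brackets span at the origin, hence near it, and hence everywhere by homogeneity. ∎

A homogeneous field of negative degree is triangular: each component depends only on coordinates of smaller weight. Such fields are divergence-free. The controlled and stochastic equations built from them do not explode.

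The fields $U_i$ may depend on $s$. At a good time this dependence can be removed by a change of variables that fixes the origin.

**Lemma 10.** *There is a complete smooth field $Z$ on $\mathbb R^n$ with $Z(0)=0$ and $(e^{sZ})_*U_i(s,\cdot)=\hat\sigma_i$ for all $s$ and $i$. It is the unique solution of (1.3), and it is homogeneous of degree $-2$.*

*Proof.* Let $\mathfrak k$ be the Lie algebra generated by $U_0=\partial_s$ and $U_1,\dots,U_m$. It is finite-dimensional and graded. Its elements are complete, and they span $\mathbb R^{1+n}$ at every point. The subalgebra $\mathfrak k_0$ of fields vanishing at the origin is also graded.

*Step 1: $[U_0,\mathfrak k_0]\subset\mathfrak k_0$.* Let $U=\sum\alpha_wU_{[w]}$, where the sum is over words of a fixed weight $k$ other than the one-letter word $0$. Let $V=\sum\alpha_wV_{[w]}$. By (A3), $V\in D^k$ at every point of the curve; for $k>r$ this is trivial. Since $U(0)=\lim\varepsilon^k\Delta_\varepsilon^{-1}V(p)$, (1.2) gives
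$$U(0)=0\iff V(p)\in D^{k-1}(p).\tag{4.1}$$

Every homogeneous $U\in\mathfrak k_0$ has the above form, because only $U_0$ has a $\partial_s$ component. By (4.1), there is a constant-coefficient combination $V'$ of the $V_{[w]}$, $w\in\mathcal H_{k-1}$, such that $F=V-V'$ vanishes at $p$.

Let $t\to t_0$ within $\Sigma(t_0)$. The dimensions agree, so $D^k(p_t)\to D^k(p)$. Since $F(p_t)/(t-t_0)\in D^k(p_t)$, it follows that
$$\Big[V_0+\sum_i\phi^i_{t_0}V_i,\,F\Big](p)=\frac d{dt}F(p_t)\Big|_{t=t_0}\in D^k(p).$$
The equality uses $F(p)=0$.

By (A3), the vectors $[V_i,F](p)$ for $i\ge1$, and $[V_0,V'](p)$, lie in $D^{k+1}(p)$. Therefore $[V_0,V](p)\in D^{k+1}(p)$. Applying (4.1) in weight $k+2$ gives $[U_0,U](0)=0$.

*Step 2: construction of $Z$.* By Palais's theorem [Pa], a finite-dimensional Lie algebra of complete vector fields integrates to a right action of its simply connected group $K$. Here the action is transitive, so $\mathbb R^{1+n}=K_0\backslash K$. The stabiliser $K_0$ has Lie algebra $\mathfrak k_0$. It is connected because $\mathbb R^{1+n}$ is simply connected.

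By Step 1, $\exp(\tau U_0)$ normalises $K_0$. So $K_0g\mapsto K_0\exp(\tau U_0)g$ is a well-defined flow that commutes with the action. Its generator $\Xi$ commutes with $U_0,\dots,U_m$ and equals $\partial_s$ at the origin.

The function $\Xi s$ is annihilated by all the $U_i$, so it is identically $1$. Since $[\Xi,\partial_s]=0$, we get $\Xi=\partial_s-Z$ with $Z$ independent of $s$, complete, and zero at the origin. The relation $[\Xi,U_i]=0$ reads $\partial_sU_i=[Z,U_i]$. This gives $(e^{sZ})_*U_i(s,\cdot)=\hat\sigma_i$. At $s=0$ it gives (1.3).

*Step 3: uniqueness.* The difference of two solutions of (1.3) commutes with every $\hat\sigma_i$ and vanishes at $0$. By Chow's theorem it vanishes everywhere. The field $\varepsilon^2\Delta_\varepsilon^*Z$ also solves (1.3), so it equals $Z$. ∎

We now use the chart $\tilde\Psi_\varepsilon(s,y)=\Psi_\varepsilon(s,e^{-sZ}y)$.

**Lemma 11.** *Fix $L>0$. As $\varepsilon\to0$, the following hold.*

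*(a) Start $X$ at $\tilde\Psi_\varepsilon(0,y_\varepsilon)$, where $y_\varepsilon\to y$. Read in the chart $\tilde\Psi_\varepsilon$, it converges in law on $C([0,L])$ to $Y$ started at $y$.*

*(b) Write $(t,x)=\tilde\Psi_\varepsilon(s,y)$. Then $d_t(x_t,x)/\varepsilon\to\hat d(0,y)$ and $\Gamma_\varepsilon(t,x)\to N(y)$, locally uniformly on $[0,L]\times\mathbb R^n$. The sets $\{\Gamma_\varepsilon(t_0,\cdot)\le1\}$ are uniformly bounded in the chart.*

*Proof.* (a) In the chart $\Psi_\varepsilon$, the process solves $dy=\sum V_i^\varepsilon(s,y)\circ dB^i$ for a Brownian motion $B$. By Lemma 9 and localisation, it converges to the non-explosive solution of $dy=\sum U_i(s,y)\circ dB^i$. By Lemma 10, $e^{sZ}$ maps this solution to $Y$.

(b) In the chart $\Psi_\varepsilon$, the skeleton $\xi^\varepsilon_s$ starts at $0$. It is driven along the $V_i^\varepsilon$ by a control of length
$$\varepsilon^{-1}\int_{t_0}^{t_0+L\varepsilon^2}|\phi|\le\Big(L\int_{t_0}^{t_0+L\varepsilon^2}|\phi|^2\Big)^{1/2}\to0.$$
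So $\xi^\varepsilon\to0$ uniformly on $[0,L]$, and $|x_t-x_{t_0}|=o(\varepsilon)$.

In this chart, $d_t/\varepsilon$ is the control distance of the frozen fields $V^\varepsilon_i(s,\cdot)$. Trajectories of the $U_i(s,\cdot)$ with bounded length and bounded starting point stay in a compact set. By Gronwall's lemma, trajectories of the $V_i^\varepsilon(s,\cdot)$ with the same controls are uniformly $o(1)$ away from them. This gives the boundedness statement for control tubes.

Both frozen systems satisfy (A1) and (A2) uniformly on compact sets. By Lemma 5(b), an $o(1)$ error in the endpoint can be corrected, in either system, with length $o(1)$. Hence the two control distances differ by $o(1)$, locally uniformly. By Lemma 10, the map $e^{sZ}$ fixes $0$ and carries the distance of the $U_i(s,\cdot)$ to $\hat d$. This proves the claim for $d_t$.

For the tubes of [BC] we have $r=2$ and $Z=0$. The flow of $b$ over time $\varepsilon^2s$ has differential $I+O(\varepsilon^2)$. Therefore
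$$\Delta_\varepsilon^{-1}(x-x_t)=y-\xi^\varepsilon_s+O(\varepsilon).$$
Also $\Delta_\varepsilon^{-1}A_{\varepsilon^2}(p_t)\to\hat A$, because $\sigma_i(p_t)-\sigma_i(p)=o(\varepsilon)$. The matrix $\hat A$ has full rank, and $|z|_A=|\Delta_\varepsilon^{-1}z|_{\Delta_\varepsilon^{-1}A}$. Both remaining claims follow. ∎

### 4.2 The survival exponent

For both kinds of tube, $\Omega$ is open and connected, and $F=\{N\le1\}$ is compact. Moreover $\Delta_\eta F\subset\Omega$ for $0<\eta<1$. For the ellipsoid this holds because $\hat A\hat A^*$ is block diagonal.

Let $\mathcal K\subset\Omega$ be compact and let $O\subset\Omega$ be open, both nonempty. Put
$$\hat I^-_L=-\log\sup_yP_y(Y_s\in F\ \forall s\le L),\qquad\hat I^+_L=-\log\inf_{y\in\mathcal K}P_y(Y_s\in\Omega\ \forall s\le L,\ Y_L\in O).$$

**Lemma 12.** *The limit $\Lambda(t_0)$ exists in $(0,\infty]$, and $\hat I^\pm_L/L\to\Lambda(t_0)$. If $Z=0$, then (1.4) holds.*

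*Proof.* The process $Y$, killed on leaving a connected open set, has a smooth transition density $k_s(y,z)$ in that set, by Hörmander's theorem [IK].

This density is strictly positive. As a function of $(s,z)$, it is a nonnegative solution of $\partial_sk=(\frac12\sum\hat\sigma_i^2-Z)k$. By Bony's strong maximum principle [Bo], its zeros propagate along $\pm\hat\sigma_i$ and along $-\partial_s-Z$. A zero at time $s$ would thus force $k_{s'}(y,\cdot)\equiv0$ for all $s'\le s$, which is impossible.

By the Markov property, $\hat I^-_L$ is superadditive. So $\hat I^-_L/L$ converges to $\Lambda:=\sup_L\hat I^-_L/L$. Positivity of the density in a large ball containing $F$ gives $\hat I_1^->0$, so $\Lambda>0$. Clearly $\hat I^+_L\ge\hat I^-_L$.

Let $\eta<1$, $F'=\Delta_\eta F$, and $v_L(y)=P_y(Y_s\in F'\ \forall s\le L)$. By homogeneity, $\Delta_\eta Y_{s/\eta^2}$ has the same generator as $Y$. Hence
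$$-L^{-1}\log\sup v_L\to\eta^{-2}\Lambda .$$
The density $k_1$ for $\Omega$ is bounded above and below on compact subsets of $\Omega\times\Omega$. So, with constants independent of $L$,
$$\sup v_{L+1}\le C\int_{F'}v_L,\qquad\exp(-\hat I^+_{L+2})\ge c\int_{F'}v_L.$$
It follows that $\limsup\hat I^+_L/L\le\eta^{-2}\Lambda$. Let $\eta\uparrow1$. The choice $\mathcal K=\{0\}$, $O=\Omega$ identifies $\Lambda$ with $\Lambda(t_0)$.

If $Z=0$, the killed semigroup $P^\Omega_L$ is symmetric on $L^2(\Omega)$. The bottom $\lambda_1$ of the spectrum of minus its generator is the infimum in (1.4). The inequality $\|P_L^\Omega\|_{2\to2}\le\|P_L^\Omega1\|_\infty$ gives $\lambda_1\ge\Lambda$. For a closed ball $\mathcal K$ and $O=\Omega$,
$$|\mathcal K|\,e^{-\hat I_L^+}\le\langle P_L^\Omega1,1\rangle\le|\Omega|\,e^{-\lambda_1L}.$$
This gives $\lambda_1\le\Lambda$. ∎

## 5. Proofs of Theorems 3 and 4

The convergence in Lemma 11 need not be uniform in $t_0$, since the ranks of the $D^k$ may jump. We avoid the need for uniformity by averaging over the position of the time grid. Proposition 8 supplies the domination.

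**Proof of Theorem 3.** By compactness, a single scale is admissible at all the points $p_t$. By (3.2), or trivially for control tubes, there is $c_0\in(0,1]$ such that, for small $\varepsilon$,
$$d_t(x_t,x)\le c_0\varepsilon\quad\Longrightarrow\quad\Gamma_\varepsilon(t,x)\le1/2 .$$
We use Proposition 8 with $\rho\equiv c_0\varepsilon$. Let $\mathcal C_t=\{x:d_t(x_t,x)<\beta c_0\varepsilon\}$.

Fix $L\ge1$ and put $\ell=L\varepsilon^2$. Let $B_t$ be the event that $\Gamma_\varepsilon(s,X_s)\le1$ for all $s\in[t,t+\ell]$. Define
$$I^-_\varepsilon(t)=-\log\sup_xP_{t,x}(B_t),\qquad I^+_\varepsilon(t)=-\log\inf_{x\in\mathcal C_t}P_{t,x}(B_t,\ X_{t+\ell}\in\mathcal C_{t+\ell}).$$
These functions are Lebesgue measurable, by the measurable projection theorem. Proposition 8 gives
$$0\le I^-_\varepsilon\le I^+_\varepsilon\le C(L+\|\phi\|_{L^2}^2).\tag{5.1}$$

For $o\in[\ell,2\ell)$, let $t_k=o+k\ell$, and let $\bar k$ be the first index with $t_{\bar k}>T-2\ell$. The end intervals $[0,o]$ and $[t_{\bar k},T]$ have lengths in $[\ell,2\ell)$. Using Proposition 8 on these two intervals, and the Markov property, we obtain
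$$\sum_{0\le k<\bar k}I^-_\varepsilon(t_k)\le-\log P_\varepsilon\le\sum_{0\le k<\bar k}I^+_\varepsilon(t_k)+C(L+\|\phi\|_{L^2}^2).$$
Averaging over $o$ gives
$$\frac1L\int_\ell^{T-2\ell}I^-_\varepsilon\,dt\le-\varepsilon^2\log P_\varepsilon\le\frac1L\int_\ell^{T-2\ell}I^+_\varepsilon\,dt+o(1).\tag{5.2}$$

Let $t$ be good. Take $\mathcal K=\{N\le1/2\}$ and $O=\Omega\cap\{\hat d(0,\cdot)<\beta c_0\}$. By Lemma 11(b), any sequence of starting points in the tube has a subsequence that converges in the chart. If the points lie in $\mathcal C_t$, the limit lies in $\mathcal K$. The event defining $\hat I^-_L$ is closed and the event defining $\hat I^+_L$ is open. So Lemma 11 and the portmanteau theorem give
$$\hat I^-_L(t)\le\liminf_{\varepsilon\to0}I^-_\varepsilon(t)\le\limsup_{\varepsilon\to0}I^+_\varepsilon(t)\le\hat I^+_L(t).\tag{5.3}$$

Fix a sequence $\varepsilon\to0$. Along it, let $i_L^-=\liminf I_\varepsilon^-$ and $i_L^+=\limsup I_\varepsilon^+$. By (5.1), Fatou's lemma applies on both sides of (5.2). Every limit point of $-\varepsilon^2\log P_\varepsilon$ therefore lies between
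$$L^{-1}\int_0^Ti_L^-\,dt\qquad\text{and}\qquad L^{-1}\int_0^Ti_L^+\,dt .$$

By (5.3) and Lemma 12, $i_L^\pm/L\to\Lambda$ at every good time as $L\to\infty$. By (5.1) these functions are uniformly bounded. So $\Lambda$ is bounded and measurable, and dominated convergence completes the proof. ∎

**Proof of Theorem 4.** The left inequality in (5.2) uses only the Markov property. Take $L=1$. By Fatou's lemma, it suffices to show that $I^-_\varepsilon(t_0)\to\infty$ at every good time $t_0$ where $[V_0,V_i](p)\notin D^3(p)$ for some $i$. Here $p=p_{t_0}$.

Choose a frame of horizontal brackets adapted to the flag $(D^k(p))_k$. Its exponential coordinates centred at $q$, with time frozen, depend smoothly on $q$ near $p$. The frame is still adapted at $p_t$ when $t\in\Sigma(t_0)$ is close to $t_0$. So the coordinates are privileged at those points.

Let $f_q$ be one of these coordinates, regarded as a function of the space variable, and write $f=f_p$. By (1.2) and the hypothesis, we can choose a coordinate of weight at least $4$ such that
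$$\alpha=\big([V_i,V_0]f(p)\big)_{1\le i\le m}\ne0 .$$

Since $t_0$ is a density point, for small $\varepsilon$ there is $t_1=t_0+\delta\in\Sigma(t_0)$ with $\varepsilon^2/2\le\delta\le\varepsilon^2$. Put $p'=p_{t_1}$.

The Taylor estimates in Lemma 5(a) and (2.3) use only smoothness. They hold with any smooth function in place of $\pi$ and with $3$ in place of $r$. Together with (1.2), they give
$$d_{t_1}(x_{t_1},z)\le\varepsilon\quad\Longrightarrow\quad|f_{p'}(z)|\le C\varepsilon^4.\tag{5.4}$$

Start $X$ at $(t_0,y)$ with $d_{t_0}(x_{t_0},y)\le\varepsilon$, and restart $W$ at that time. Let $g$ be the signature of a horizontal control of length at most $2\varepsilon$ from $x_{t_0}$ to $y$. Let $S$ be as in Section 2, with $u=0$. Uniformly in $y$,
$$f(X_{t_1})=\sum_{|w|\le3}(gS_\delta)^wV_wf(p)+O_P(\varepsilon^4).$$
Horizontal words contribute nothing, by (1.2). The remaining coefficients are
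$$(gS_\delta)^0=\delta,\qquad(gS_\delta)^{i0}=g^i\delta+\int_0^\delta W^i_s\,ds,\qquad(gS_\delta)^{0i}=\delta W^i_\delta-\int_0^\delta W^i_s\,ds.$$

The skeleton is differentiable at $t_0$, so $f_{p'}-f$ has $C^2$ norm $O(\varepsilon^2)$ near $x_{t_0}$. Also $X_{t_1}=y+\sum_i\sigma_i(p)W^i_\delta+O_P(\varepsilon^2)$. Combining these facts,
$$f_{p'}(X_{t_1})=c_{\varepsilon,y}+v_{\varepsilon,y}\cdot W_\delta+\alpha\cdot\int_0^\delta W_s\,ds+O_P(\varepsilon^4),$$
where $c_{\varepsilon,y}$ and $v_{\varepsilon,y}$ are deterministic.

Conditioning on $W_\delta$ shows that the Gaussian part has variance at least $|\alpha|^2\delta^3/12\ge c\varepsilon^6$. Hence
$$P\big(|f_{p'}(X_{t_1})|\le C\varepsilon^4\big)\to0,$$
uniformly in $y$. By (5.4), $I^-_\varepsilon(t_0)\to\infty$. ∎

## 6. Two examples

**The leading coefficient in Corollary 2 is optimal.** Given $M\ge1\ge\lambda>0$, take in $\mathbb R^3$
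$$\sigma_1=M\partial_1+My_1\partial_3,\qquad\sigma_2=\partial_2+\frac{\sqrt\lambda}My_1\partial_3,\qquad b=0,\quad\phi=0,\quad x_0=0.$$
Then $[\sigma_1,\sigma_2]=\sqrt\lambda\,\partial_3$. So (H) holds with $M_t=CM$, $\lambda_t=\lambda$ and $\mu=h=1$. The fields are their own nilpotent approximation, and $\Omega\subset\{|y_3|<\sqrt{2\lambda}\}$.

Along an integral curve of $\sigma_1$ one has $\ddot y_3=M^2$. The curve therefore spends time at most $C\lambda^{1/4}/M$ in $\Omega$. The flow of $\sigma_1$ preserves volume, so the one-dimensional Poincaré inequality along these curves, together with (1.4), gives $\Lambda\ge cM^2/\sqrt\lambda$. Here $c$ and $C$ are absolute constants. By Theorem 3,
$$\lim_{R\to0}R\log P\Big(\sup_{t\le T}|X_t|_{A_R}\le1\Big)\le-c\,T\,\frac{M^2}{\sqrt\lambda}.$$

**From step three on, the drift can change the rate.** Take
$$\sigma_1=\partial_1,\qquad\sigma_2=\partial_2+y_1^2\partial_3,\qquad b=Ky_1\partial_3,\qquad\phi=0,\quad x_0=0.$$
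The weights are $(1,1,3)$, and $Z=b$. If $Y$, started at $y\in F$, stays in $F$ for unit time, then
$$\Big|Ky_1+K\int_0^1W^1_s\,ds+\int_0^1(y_1+W^1_s)^2\,dW^2_s\Big|\le C,$$
with $C$ independent of $K$. As $K\to\infty$, the probability of this event tends to $0$ uniformly in $y\in F$. Hence $\Lambda\ge\hat I_1^-\to\infty$. So the field $Z$ cannot be omitted from Theorem 3, and the constant in Theorem 1 must depend on $\kappa$.

## References

[BA] G. Ben Arous, Flots et séries de Taylor stochastiques, *Probab. Theory Related Fields* 81 (1989).

[BC] V. Bally, L. Caramellino, Tubes estimates for diffusion processes under a local Hörmander condition of order one, arXiv:1202.4771.

[BCP] V. Bally, L. Caramellino, P. Pigato, Diffusions under a local strong Hörmander condition, Parts I and II, arXiv:1607.04542 and 1607.04544. See also *Ann. Inst. H. Poincaré Probab. Statist.* 55 (2019).

[Be] A. Bellaïche, The tangent space in sub-Riemannian geometry, in *Sub-Riemannian Geometry*, Progr. Math. 144, Birkhäuser, 1996.

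[BFM] V. Bally, B. Fernández, A. Meda, Estimates for the probability that Itô processes remain near a path, *Stochastic Process. Appl.* 121 (2011).

[Bo] J.-M. Bony, Principe du maximum, inégalité de Harnack et unicité du problème de Cauchy pour les opérateurs elliptiques dégénérés, *Ann. Inst. Fourier* 19 (1969).

[CG1] M. Carfagnini, M. Gordina, Dirichlet sub-Laplacians on homogeneous Carnot groups: spectral properties, asymptotics, and heat content, arXiv:2202.10410.

[CG2] M. Carfagnini, M. Gordina, On the Onsager–Machlup functional for the Brownian motion on the Heisenberg group, arXiv:1908.09182.

[CGT] M. Carfagnini, M. Gordina, A. Teplyaev, Dirichlet metric measure spaces: spectrum, irreducibility, and small deviations, arXiv:2409.07425.

[FK] T. Fujita, S. Kotani, The Onsager–Machlup function for diffusion processes, *J. Math. Kyoto Univ.* 22 (1982).

[FV] P. Friz, N. Victoir, *Multidimensional Stochastic Processes as Rough Paths*, Cambridge Univ. Press, 2010.

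[IK] K. Ichihara, H. Kunita, A classification of the second order degenerate elliptic operators and its probabilistic characterization, *Z. Wahrsch. Verw. Gebiete* 30 (1974).

[J] F. Jean, *Control of Nonholonomic Systems: from Sub-Riemannian Geometry to Motion Planning*, Springer, 2014.

[KS] S. Kusuoka, D. Stroock, Applications of the Malliavin calculus III, *J. Fac. Sci. Univ. Tokyo* 34 (1987).

[LD] E. Le Donne, Metric spaces with unique tangents, *Ann. Acad. Sci. Fenn. Math.* 36 (2011).

[NSW] A. Nagel, E. M. Stein, S. Wainger, Balls and metrics defined by vector fields I, *Acta Math.* 155 (1985).

[Pa] R. Palais, A global formulation of the Lie theory of transformation groups, *Mem. Amer. Math. Soc.* 22 (1957).

[Pi] P. Pigato, Tube estimates for diffusion processes under a weak Hörmander condition, *Ann. Inst. H. Poincaré Probab. Statist.* 54 (2018).

[RS] L. P. Rothschild, E. M. Stein, Hypoelliptic differential operators and nilpotent groups, *Acta Math.* 137 (1976).
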